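# The full chain of twists for so(M) is a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyakhovsky, Stolin and Kulish constructed explicit Drinfeld twists of $U(\mathfrak{so}(M))$ whose carriers are Frobenius subalgebras containing a maximal nilpotent subalgebra. We give a short, self-contained proof of their theorem, for their formula and with all parameters. In a faithful representation, each link of their chain is a change of variables, and its twist equation follows from one telescoping sum of vectors. We assume neither the Jordanian nor the extended Jordanian twist, and we compute no intermediate twisted coproducts.

## 1. The theorem

A *twist* for a complex Lie algebra $\mathfrak g$ is an element $F=1+O(h)$ of $U(\mathfrak g)^{\otimes2}[[h]]$ such that

$$F_{12}\,(\Delta\otimes \mathrm{id})(F)=F_{23}\,(\mathrm{id}\otimes\Delta)(F) \tag{1}$$

and $(\epsilon\otimes\mathrm{id})F=(\mathrm{id}\otimes\epsilon)F=1$. Then $\Delta_F=F\Delta(\cdot)F^{-1}$ is the coproduct of a triangular Hopf algebra with universal $R$-matrix $F_{21}F^{-1}$ [Dr]. The *carrier* of $F$ is the smallest subalgebra $\mathfrak c$ with $F\in U(\mathfrak c)^{\otimes 2}[[h]]$. A Lie algebra is *Frobenius* if the form $\theta([\cdot,\cdot])$ is nondegenerate for some linear functional $\theta$. We write $x\wedge y=x\otimes y-y\otimes x$.

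**Generators.** Let $M\ge3$ and $N=\lfloor M/2\rfloor$. Give $\mathbb C^M$ the basis $e_{\pm1},\dots,e_{\pm N}$, together with $e_0$ if $M$ is odd, and the form $(e_i,e_j)=\delta_{i,-j}$. Then $\mathfrak{so}(M)$ is spanned by the operators $L(y,z):w\mapsto(z,w)y-(y,w)z$. For $Y\in\mathfrak{so}(M)$,

$$[Y,L(y,z)]=L(Yy,z)+L(y,Yz). \tag{2}$$

Fix $k$ with $0\le k<\lfloor M/4\rfloor$, and put $i=2k+1$, $j=2k+2$. Let $W_k$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm j}$, with orthonormal basis $w_1,\dots,w_n$. Let $\mathfrak l_k$ be the span of

$$H=\tfrac12\big(L(e_i,e_{-i})+L(e_j,e_{-j})\big),\qquad K=\tfrac12\big(L(e_i,e_{-i})-L(e_j,e_{-j})\big),$$

$$E=-L(e_i,e_j),\qquad X=-L(e_i,e_{-j}),\qquad A_s=L(e_i,w_s),\qquad B_s=L(e_j,w_s).$$

By (2), $H$ and $K$ commute, and the other generators have the $(H,K)$-weights

$$E:(1,0),\qquad X:(0,1),\qquad A_s:(\tfrac12,\tfrac12),\qquad B_s:(\tfrac12,-\tfrac12). \tag{3}$$

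The only further nonzero brackets are

$$[A_s,B_s]=E,\qquad [B_s,X]=A_s. \tag{4}$$

**Links.** For $\eta=\eta_k$ and $\mu=\mu_k$ in $\mathbb C$, put

$$G=X-\frac{h\eta}{2}\sum_sA_s^2,\qquad \sigma=\frac{\log(1+h\eta E)}{h\eta},\qquad \tau=\frac{\log(1+h\mu G)}{h\mu}.$$

These are power series in $h$ with coefficients polynomial in $\eta,\mu$, so zero values of the parameters are allowed. The $k$-th *link* is

$$\Phi_k=\exp(h\mu\,K\otimes\tau)\;\exp\Big(h\eta\sum_sA_s\otimes B_s\,e^{-h\eta\sigma/2}\Big)\;\exp(h\eta\,H\otimes\sigma). \tag{5}$$

If $M\equiv3\pmod4$, the remaining $\mathfrak{so}(3)$ gives one more, *short*, link with $k=\lfloor M/4\rfloor$. For it, take $H=L(e_N,e_{-N})$, $E=L(e_N,e_0)$, $K=X=0$ and $n=0$. Relations (3) and (4) still hold.

Now fix an initial segment $\Phi_0,\dots,\Phi_\ell$ of links. Let $(T_i,Z_i,c_i,\rho_i)$ run through the quadruples $(H,E,\eta,\sigma)$ and $(K,X,\mu,\tau)$ of these links, omitting the second quadruple for a short link.

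**Theorem** ([LSK]).

**(a)** *For all complex $\eta_k,\mu_k,\zeta_{ij}$, the element*

$$\mathcal F=\exp\Big(h\sum_{i,j}\zeta_{ij}\,\rho_i\otimes\rho_j\Big)\,\Phi_\ell\cdots\Phi_0$$

*is a twist for $\mathfrak{so}(M)$. Its triangular $R$-matrix is $\mathcal F_{21}\mathcal F^{-1}=1-hr+O(h^2)$, where*

$$r=\sum_ic_i\,T_i\wedge Z_i+\sum_{k,s}\eta_k\,A^{(k)}_s\wedge B^{(k)}_s+\sum_{i,j}\zeta_{ij}\,Z_i\wedge Z_j .$$

**(b)** *Suppose all $c_i\neq0$. The carrier of $\mathcal F$ is $\mathfrak c=\mathfrak l_0+\dots+\mathfrak l_\ell$. It is Frobenius, with functional $\theta=\sum_ic_i^{-1}Z_i^*$, where stars denote the basis dual to the generators. The tensor $r$ is nondegenerate on $\mathfrak c$, and the corresponding form $\omega=-r^{-1}$ is the 2-cocycle*

$$\omega=\theta([\cdot,\cdot])-\sum_{i,j}\frac{\zeta_{ij}}{c_ic_j}\,T_i^*\wedge T_j^* .$$

*This cocycle is a coboundary exactly when $\zeta$ is symmetric.*

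**(c)** *If all links are used, $\mathfrak c$ contains the maximal nilpotent subalgebra $\mathfrak n^+$. It is the Borel subalgebra unless $M\equiv2\pmod4$, in which case it has codimension one there.*

In the notation of [LSK], our $H,K,E,X,G$ are $H_{1+2},H_{1-2},E_{1+2},E_{1-2},G_{1-2}$. Also $\frac12\sum A_s^2=I^1$, $\sum A_s\otimes B_s=I^{1\otimes2}$ and $\mu_k=\eta_k\xi_k$. With the parameters set to $1$, the product $\Phi_\ell\cdots\Phi_0$ is their full chain $\mathcal F_{\mathcal G_{0\prec\ell}}$. The first factor of $\mathcal F$ is their $\Phi_{\mathcal R}$. The short link is implicit in their count $\lfloor M/4\rfloor+\lfloor(M+1)/4\rfloor$, which is the number of Jordanian factors in the maximal chain.

## 2. Earlier proofs, and what is new

The substance of the theorem is that a single link is a twist. The proof in [LSK] and its companion [KLS] is the simplest I have found in the literature. It adds the three factors of (5) one at a time, from the right.

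1. The right factor is the Jordanian twist [CGG, Og].
2. The middle factor is a twist for the resulting Hopf algebra. This is the extended Jordanian twist theorem of Kulish, Lyakhovsky and Mudrov [KLM], proved by computing twisted coproducts and checking factorization identities.
3. After these two twists, $X$ is no longer primitive. One computes the twice-twisted coproducts of $A_s$, $\sum A_s^2$ and $X$, and finds that the combination $G$ is primitive. This is the "deformed carrier space" method of Kulish and Lyakhovsky [KL].
4. One applies the Jordanian twist again, now to $K$ and $G$.

Tolstoy [To] later stated a general recipe that produces the deformed generators of step 3 by an inner automorphism. It keeps the same succession of twists.

A second line of work constructs twists for semidirect products with an abelian ideal, from a bijective 1-cocycle or an open dual orbit. See [Mu] and [KLM, §6], and [BGNT1, BGNT2] for operator-algebraic versions and extensions. The twists of [Mu] and [KLM, §6] have one tensor leg in a commutative algebra. Neither leg of (5) has this property when $n>0$.

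**What is new** is the proof for a link. From the second line of work I borrow a base point $\lambda$ with an open orbit, and the idea of viewing operators as point transformations. The new observation is that every small vector $p$ is uniquely a difference

$$p=\lambda d-\lambda b,$$

with $d$ in a torus and $b$ in a unipotent group, and that the whole link is the map

$$(p_1,p_2)\longmapsto(p_1d_2,\;p_2\,d_2^{-1}b_1d_2).$$

The sum of the two new vectors telescopes. This one cancellation replaces steps 1–4 and the results they cite. The element $G$ need not be discovered, because $1+G$ is a coordinate of $d$. The only outside input to the argument is the Poincaré–Birkhoff–Witt (PBW) theorem.

The passage from links to chains uses the usual arguments [KLO, Re]. They are given in full in Section 4.

## 3. One link

Let $\mathfrak l$ be the abstract Lie algebra defined by (3) and (4), with any $n\ge0$, and let $\Phi$ be the element (5).

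**Proposition.** *$\Phi$ is a twist for $\mathfrak l$, and $\sigma,\tau$ are primitive for $\Delta_\Phi$.*

**Proof.** The counit conditions hold because $\epsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\epsilon$ kill each exponent in (5).

Write $\mathfrak l=\mathfrak s\ltimes\mathfrak a$, where $\mathfrak s=\langle H,K,B_s\rangle$, and $\mathfrak a=\langle E,A_s,X\rangle$ is an abelian ideal. Give $\mathfrak s$ degree $0$ and $\mathfrak a$ degree $1$, and complete the tensor powers of $U(\mathfrak l)$ by degree.

It suffices to treat $h=\eta=\mu=1$ in these completions. Indeed, $h$ only records the degree. Nonzero $\eta,\mu$ are restored by the automorphism that fixes $H,K$ and multiplies $E,X,A_s,B_s$ by $\eta,\mu,\nu,\nu/\mu$, where $\nu^2=\eta\mu$. Zero values then follow by polynomiality. So we may take

$$\Phi=e^{K\otimes\log u}\;e^{\sum_sA_s\otimes t^{-1/2}B_s}\;e^{H\otimes\log t},\qquad t=1+E,\quad u=1+X-\tfrac12\sum_sA_s^2. \tag{6}$$

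**Step 1. A faithful representation.** Let $U(\mathfrak l)$ act on $S(\mathfrak a)$, the polynomial functions on $\mathfrak a^*$. The ideal $\mathfrak a$ acts by multiplication, and $Y\in\mathfrak s$ acts by the derivation $\operatorname{ad}Y$. This derivation is a linear vector field with time-one flow $p\mapsto p\,e^Y:=p\circ e^{\operatorname{ad}Y}$. We write all maps of points on the right.

Write $p=(m,a,x)\in\mathbb C\times\mathbb C^n\times\mathbb C$ for the values of $E,A,X$ at $p$. For $\alpha,\beta$ near $1$ and $v\in\mathbb C^n$, relations (3) and (4) give

$$p\,\alpha^H\beta^K=\big(\alpha m,\ \sqrt{\alpha\beta}\,a,\ \beta x\big),\qquad p\,e^{v\cdot B}=\big(m,\ a-mv,\ x+v\cdot a-\tfrac12m\,v\cdot v\big). \tag{7}$$

Call these maps *dilations* and *boosts*. A product of dilations is a dilation, and a product of boosts is a boost. For $d=\alpha^H\beta^K$ and $b=e^{v\cdot B}$, (3) shows that

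$$b^{d}:=d^{-1}bd=e^{\sqrt{\beta/\alpha}\;v\cdot B} \tag{8}$$

is again a boost.

By (7), the vector fields $H,K,B_1,\dots,B_n$ are linearly independent at

$$\lambda=(1,0,1),$$

hence on a dense open set. By PBW, a nonzero element of $U(\mathfrak l)$ is a nontrivial combination of ordered monomials in these fields, with coefficients in $S(\mathfrak a)$. It therefore acts by a differential operator with nonzero principal symbol. So the representation is faithful, and so are its tensor powers.

An element of degree $j$ raises the degree of homogeneous polynomials by exactly $j$. Hence the completion of $U(\mathfrak l)^{\otimes q}$ acts faithfully on formal power series in $(p_1,\dots,p_q)$. All points below are near $0$.

**Step 2. Every point is a difference.** By (7),

$$\lambda\,\alpha^H\beta^K-\lambda\,e^{v\cdot B}=\big(\alpha-1,\ v,\ \beta-1+\tfrac12v\cdot v\big).$$

This equals $p=(m,a,x)$ exactly when $\alpha=t(p)$, $v=a$ and $\beta=u(p)$, with $t,u$ as in (6). Thus there are a unique dilation $d(p)$ and a unique boost $b(p)$ with

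$$p=\lambda\,d(p)-\lambda\,b(p),\qquad\text{namely}\quad d(p)=t(p)^Hu(p)^K,\quad b(p)=e^{a\cdot B}. \tag{9}$$

We abbreviate $d(p_i)$ to $d_i$, and likewise for $b,t,u,a$.

**Step 3. The link is a change of variables.** Each factor in (6) has the form $\exp(\sum f_iY_i)$. Here the $Y_i$ lie in $\mathfrak s\oplus\mathfrak s$, and the $f_i$ are analytic functions of $\mathbf p=(p_1,p_2)$ that vanish at $0$ and are killed by every $Y_j$ in that factor. The $f_i$ therefore behave as constants in the exponential series, and the factor acts by the substitution

$$\varphi(\mathbf p)\longmapsto\varphi\big(\mathbf p\,e^{\sum f_i(\mathbf p)Y_i}\big).$$

In a product of substitution operators, the leftmost factor moves the point first.

The first factor of (6) replaces $p_1$ by $p_1u_2^K$, and so replaces $a_1$ by $\sqrt{u_2}\,a_1$. The second then applies to $p_2$ the boost with $v=\sqrt{u_2/t_2}\,a_1$. By (8) this boost is $b_1^{d_2}$, and by (7) it does not change $t_2$. The third factor applies $t_2^H$ to the first point. Altogether,

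$$\Phi:\ (p_1,p_2)\longmapsto\big(p_1d_2,\ p_2\,b_1^{d_2}\big). \tag{10}$$

The coproduct turns a function $f(p)$ into $f(p+p')$, and makes $\mathfrak s$ act on $p$ and $p'$ simultaneously. Since the action is linear, the same three moves give

$$\begin{aligned}(\Delta\otimes\mathrm{id})\Phi&:\ (p_1,p_2,p_3)\longmapsto\big(p_1d_3,\ p_2d_3,\ p_3\,b^{d_3}\big),&& b=b(p_1+p_2),\\ (\mathrm{id}\otimes\Delta)\Phi&:\ (p_1,p_2,p_3)\longmapsto\big(p_1d,\ p_2\,b_1^{d},\ p_3\,b_1^{d}\big),&& d=d(p_2+p_3).\end{aligned} \tag{11}$$

**Step 4. Telescoping.** Add the two vectors on the right of (10). By (9) and the identity $d_2b_1^{d_2}=b_1d_2$,

$$p_1d_2+p_2b_1^{d_2}=(\lambda d_1d_2-\lambda b_1d_2)+(\lambda b_1d_2-\lambda b_2b_1^{d_2})=\lambda\,d_1d_2-\lambda\,b_2b_1^{d_2}.$$

Uniqueness in (9) gives

$$d\big(p_1d_2+p_2b_1^{d_2}\big)=d_1d_2,\qquad b\big(p_1d_2+p_2b_1^{d_2}\big)=b_2b_1^{d_2}. \tag{12}$$

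Now apply $\Phi_{12}$ and then the first map of (11). By (12), the boost $b$ used there is $b_2b_1^{d_2}$. So the left side of (1) sends $(p_1,p_2,p_3)$ to

$$\big(p_1d_2d_3,\quad p_2\,b_1^{d_2}d_3,\quad p_3\,(b_2b_1^{d_2})^{d_3}\big).$$

Next apply $\Phi_{23}$ and then the second map of (11). By (12), the dilation $d$ used there is $d_2d_3$. So the right side of (1) sends $(p_1,p_2,p_3)$ to

$$\big(p_1d_2d_3,\quad p_2\,d_3b_1^{d_2d_3},\quad p_3\,b_2^{d_3}b_1^{d_2d_3}\big).$$

These triples are equal by the definition of conjugation. Faithfulness gives (1).

Finally, conjugating a multiplication operator by a substitution performs that substitution in the multiplier. So the first identity in (12) says that $\Delta_\Phi(t)=t\otimes t$ and $\Delta_\Phi(u)=u\otimes u$. Hence $\sigma=\log t$ and $\tau=\log u$ are primitive. ∎

The ingredients of the earlier proof are special cases of the Proposition. Taking $\mu=0$ gives the extended Jordanian twist and the primitivity of $\tau=G$. Taking also $n=0$ gives the Jordanian twist.

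## 4. Proof of the Theorem

**(a)** Each $\mathfrak l_k$ is a homomorphic image of an algebra $\mathfrak l$, so the Proposition applies to every link, including a short one.

By (2), $\mathfrak{so}(W_k)$ commutes with the elements $H,K,E,X$ of $\mathfrak l_k$. It acts on the $A_s$, and on the $B_s$, as it does on the orthonormal vectors $w_s$. Hence $\sum A_s^2$ and $\sum A_s\otimes B_s$ are invariant. Since $\mathfrak l_j\subset\mathfrak{so}(W_k)$ for $j>k$, we obtain:

$(*)$ *If $j>k$, then $U(\mathfrak l_j)$ commutes with $\sigma^{(k)}$ and $\tau^{(k)}$, and $\Delta(U(\mathfrak l_j))$ commutes with $\Phi_k$.*

Put $F=\Phi_\ell\cdots\Phi_0$. By $(*)$, the element $(\Phi_k)_{12}$ commutes with $(\Delta\otimes\mathrm{id})\Phi_j$ for $j>k$. Therefore

$$F_{12}\,(\Delta\otimes\mathrm{id})F=\prod_{k=\ell}^{0}\Big((\Phi_k)_{12}\,(\Delta\otimes\mathrm{id})\Phi_k\Big).$$

The right side of (1) factors in the same way, so $F$ is a twist.

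Let $\rho$ be $\sigma^{(k)}$ or $\tau^{(k)}$, and conjugate $\Delta(\rho)$ successively by $\Phi_0,\dots,\Phi_\ell$. The links before $\Phi_k$ fix it, by $(*)$. The link $\Phi_k$ turns it into $\rho\otimes1+1\otimes\rho$. The later links fix this element, again by $(*)$. So all the $\rho_i$ are primitive for $\Delta_F$. They also commute with each other: within a link because $\mathfrak a$ is abelian, and across links by $(*)$.

Put $y=h\sum\zeta_{ij}\rho_i\otimes\rho_j$. It follows that each side of (1) for $\mathcal F=e^yF$ is $e^{y_{12}+y_{13}+y_{23}}$ times the same side for $F$. The counit conditions are immediate, so $\mathcal F$ is a twist. Since $\rho_i=Z_i+O(h)$, expanding to first order gives $\mathcal F_{21}\mathcal F^{-1}=1-hr+O(h^2)$.

**(b)** For $j>k$, the bracket $[\mathfrak l_j,\mathfrak l_k]$ lies in the span of the $A_s^{(k)}$ and $B_s^{(k)}$. So $\mathfrak c$ is a subalgebra. By (3) and (4), the only brackets of basis vectors with a $Z$-component are $[T_i,Z_i]=Z_i$ and $[A_s^{(k)},B_s^{(k)}]=E^{(k)}$. Thus

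$$\theta([\cdot,\cdot])=\sum_ic_i^{-1}\,T_i^*\wedge Z_i^*+\sum_{k,s}\eta_k^{-1}\,A_s^{(k)*}\wedge B_s^{(k)*}.$$

This form is nondegenerate, and it equals $-r^{-1}$ when $\zeta=0$.

The general $r$ is obtained from that case by replacing $T_j$ with $T_j+c_j^{-1}\sum_i\zeta_{ij}Z_i$. In the dual basis this replaces $Z_i^*$ with $Z_i^*-\sum_jc_j^{-1}\zeta_{ij}T_j^*$, which gives the stated $\omega$. The added term is a cocycle because the $T_i^*$ vanish on $[\mathfrak c,\mathfrak c]$. It is zero if $\zeta$ is symmetric. Otherwise $\omega$ is nonzero on some commuting pair $T_i,T_j$, so it is not a coboundary.

Clearly $\mathcal F\in U(\mathfrak c)^{\otimes2}[[h]]$. If also $\mathcal F\in U(\mathfrak c')^{\otimes2}[[h]]$, then $r\in\mathfrak c'\otimes\mathfrak c'$ by PBW. Nondegeneracy of $r$ on $\mathfrak c$ then forces $\mathfrak c\subset\mathfrak c'$. So $\mathfrak c$ is the carrier.

**(c)** By definition, $\mathfrak c$ is spanned by the following elements, for $1\le i\le\min(2\ell+2,N)$:

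- the Cartan elements $L(e_i,e_{-i})$;
- the positive root vectors $L(e_i,e_{\pm j})$ with $i<j\le N$;
- the positive root vectors $L(e_i,e_0)$, if $M$ is odd.

If all links are used and $M\not\equiv2\pmod4$, then $i$ runs up to $N$, and $\mathfrak c$ is the Borel subalgebra. If $M\equiv2\pmod4$, then $i$ runs up to $N-1$, and only $L(e_N,e_{-N})$ is missing. ∎
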